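\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem*{lemm}{Lemma M}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\q}{\mathbf q}
\newcommand{\Bad}{\mathbf{Bad}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}

\title[Shrinking targets for arbitrary $\Z^m$ actions]{On shrinking targets for arbitrary measure preserving $\Z^m$ actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a $\Z^m$ action on the $n$-torus by translations, the targets that are badly approximable by an orbit are known to form a set of full Hausdorff dimension. We ask how much of this is true of an arbitrary measure preserving action $T$. We show that there is a constant $\kappa<1$, depending only on $m$ and $n$, such that for almost every $y$ the set of $x$ with
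$\inf_{\q\neq0}|\q|^m(\log2|\q|)^{\kappa}\norm{T^{\q}y-x}^n>0$
has full dimension. The exponent lies in the divergence range of the Borel--Cantelli lemma, and no mixing, regularity or arithmetic is assumed. We also show that the statement fails for every $\kappa<1/2$: for $n\ge2$ there is a uniquely ergodic action by volume preserving homeomorphisms for which the set is empty for every $y$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\T:=\R/\Z$, fix $\alpha\in\R$ and place an arc of radius $c/q$ about the point $q\alpha$ for each $q\ge1$. The arcs have infinite total length. Nevertheless, Khintchine \cite{Kh} showed that they fail to cover the circle when $c$ is small. Thus every rotation has a \emph{badly approximable target}, that is, a point $x$ with
\[
\inf_{q\geq1}\,q\norm{q\alpha-x}>0 .
\]
Here and below, $|\cdot|$ is the supremum norm and $\norm{\cdot}$ is the distance to the nearest integer vector.

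Bugeaud, Harrap, Kristensen and Velani \cite{BHKV} proved that such targets are abundant in all dimensions. For every real $n\times m$ matrix $A$, the set
\[
\Bad_A:=\Big\{x\in\T^n:\ \inf_{\q\in\Z^m\setminus\{0\}}|\q|^m\norm{A\q-x}^n>0\Big\}
\]
has Hausdorff dimension $n$. This set is now well understood. It is winning for Schmidt's game, by work of Tseng \cite{Ts}, Moshchevitin \cite{Mo} and Einsiedler \& Tseng \cite{ET}. The dimension of the part on which the infimum is bounded below is studied by Kim, Kim \& Lim \cite{KKL}, and its Lebesgue measure has been determined for every $A$ by Kim \& Neckrasov \cite{KN}.

The theorem of \cite{BHKV} needs no hypothesis on $A$. The same phenomenon occurs at the opposite extreme: arcs of radius $c/q$ with independent uniform centres fail to cover the circle when $c$ is small (see Shepp \cite{Sh}). This suggests the question that we study here. \emph{Does every dynamical system have badly approximable targets?} The results for translations rest on the geometry of lattices, while those on covering by other orbits, such as \cite{FST,BKT,Da}, rest on mixing. We assume only that a measure is preserved, as in Boshernitzan's theorem on recurrence \cite{Bo}.

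Let $T$ be an action of $\Z^m$ on $\T^n$. For $y\in\T^n$ and $\kappa\ge0$, put
\[
\Bad^\kappa_T(y):=\Big\{x\in\T^n:\ \inf_{\q\neq0}\,|\q|^m(\log2|\q|)^\kappa\norm{T^\q y-x}^n>0\Big\}.
\]
For $\kappa>1$ this set has full Lebesgue measure by the Borel--Cantelli lemma, and the same is true with any family of points in place of the orbit. For $\kappa\le1$ the relevant series diverges. The set is then null for badly approximable translations, by Kurzweil's theorem \cite{Ku}. For an arbitrary family of points it can be empty, as one sees by laying arcs end to end. Our first result is that an invariant measure is enough to cross this threshold by a power of the logarithm.

\begin{thm}\label{thm:torus}
There is a constant $\kappa=\kappa(m,n)<1$ with the following property. If $T$ is any measurable action of $\Z^m$ on $\T^n$ preserving a Borel probability measure $\mu$, then
\[
\dim\Bad^\kappa_T(y)=n\qquad\text{for $\mu$-almost every }y .
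\]
\end{thm}

For a single map of the circle, which need not be invertible, the statement is as follows.

\begin{cor}\label{cor:circle}
There is an absolute constant $\eta>0$ such that, for every Borel map $T:\T\to\T$ preserving a probability measure $\mu$ and for $\mu$-almost every $y$, the set of $x$ with
\[
\inf_{q\ge1}\,q(\log2q)^{1-\eta}\norm{T^qy-x}>0
\]
has Hausdorff dimension one.
\end{cor}

One might expect to be able to take $\kappa=0$, as in both of the extreme cases above. Our second result shows that this is false in a strong sense. It is possible for every orbit to approach every point faster than any translation can.

\begin{thm}\label{thm:example}
Let $d=\max\{n,2\}$ and let $\pi:\T^d\to\T^n$ be the projection onto the first $n$ coordinates. There is a uniquely ergodic action $T$ of $\Z^m$ on $\T^d$ by volume preserving homeomorphisms such that
\[
\liminf_{|\q|\to\infty}\,|\q|^m(\log|\q|)^\kappa\norm{\pi(T^\q y)-x}^n=0
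\]
for every $y\in\T^d$, every $x\in\T^n$ and every $\kappa<1/2$. Such actions exist arbitrarily close, in the uniform topology, to any action by translations.
\end{thm}

There is therefore a critical exponent for the class of all measure preserving systems, and it lies in $[1/2,1)$. We do not determine it. We expect it to be $1/2$, but the value of $\kappa$ given by our proof is very close to $1$.

\section{The setup and main result}\label{sec:setup}

It is not necessary for the action to take place on the torus. Let $T$ be a measure preserving action of $\Z^m$ on a probability space $(X,\mu)$ and let $f:X\to\T^n$ be measurable. Define $\Bad^\kappa_{T,f}(y)$ as above, with $f(T^\q y)$ in place of $T^\q y$. In other words, we allow an arbitrary stationary random field with values in $\T^n$.

\begin{thm}\label{thm:main}
There is a constant $\kappa=\kappa(m,n)<1$ such that, for all $(X,\mu,T,f)$ as above,
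\[
\dim\Bad^\kappa_{T,f}(y)=n\qquad\text{for $\mu$-almost every }y .
\]
\end{thm}

Theorem \ref{thm:torus} is the case in which $f$ is the identity. Corollary \ref{cor:circle} follows on extending the stationary sequence $(T^qy)_{q\ge0}$ to a two-sided one. By Theorem \ref{thm:example}, no $\kappa<1/2$ is admissible in Theorem \ref{thm:main}, whatever the values of $m$ and $n$.

Theorem \ref{thm:main} is deduced from a covering inequality which involves no dynamics. Throughout,
\[
b:=2^{mn},\qquad \gamma:=1/10,
\]
and $|E|$ is the Lebesgue measure of a set $E$. Consider the rectangles of volume one
\[
R_t:=\big\{(u,v)\in\R^m\times\R^n:\ |u|\le 2^{nt}/2,\ |v|\le2^{-mt}/2\big\}.
\]
The union $R_1\cup\dots\cup R_N$ is a truncated hyperbolic cross, with volume of order $N$. The next theorem says that most of this volume is wasted whenever translates of the cross cover a \emph{product set}. It also allows some individual rectangles in the covering.

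\begin{thm}\label{thm:cover}
There are $\theta\in[1/2,1)$ and $M\ge1$, depending only on $m$ and $n$, with the following property. Let $S,Z_1,\dots,Z_N$ be finite subsets of $\R^m\times\R^n$, and let $E\subset\R^m$ and $F\subset\R^n$ be measurable sets with
\[
E\times F\subset\bigcup_{t=1}^N\big((S\cup Z_t)+R_t\big).
\]
Then, with $\#Z:=\sum_t\#Z_t$,
\begin{equation}\label{eq:cover}
|E\times F|\le M\big(N^\theta\,\#S+N^\gamma\,\#Z\big).
\end{equation}
\end{thm}

The inequality is false for $\theta<1/2$; see \S\ref{sec:prelim-example}. The example behind this also shows that the star body $|u|^m|v|^n\le1$ has translative coverings of arbitrarily small density. For lattice coverings of the plane this is impossible, by a theorem of Davenport \cite{Dav}.

We fix some notation. A \emph{time $t$-cube} is a half-open dyadic cube in $\R^m$ of side $2^{nt}$, and so of volume $b^t$. A \emph{space $t$-cube} is a half-open dyadic cube in $\R^n$ of side $2^{-mt}$, and so of volume $b^{-t}$. For a rectangle $Q$, we write $3Q$ for the concentric rectangle with three times the sides. Constants implied by $\ll$ and $O(\cdot)$ depend only on $m$ and $n$ unless indicated otherwise.

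\section{Preliminaries for Theorem \ref{thm:cover}}

We need two estimates for subadditive processes. The first combines the stopping time argument of John \& Nirenberg \cite{JN} with chaining.

Let $\cG_0\subset\dots\subset\cG_V$ be finite $\sigma$-algebras on a probability space, such that each atom of $\cG_j$ is the union of $b$ equally likely atoms of $\cG_{j+1}$. For $i\le j$ let $D_{i,j}\ge0$ be $\cG_j$-measurable, and let $w_i\ge0$ be $\cG_i$-measurable. Fix an integer $\ell\geq1$ and assume that
\begin{equation}\label{eq:sub}
\begin{gathered}
D_{i,i}=0,\qquad D_{i,l}\le D_{i,j}+D_{j,l}\quad(i\le j\le l),\\
\EE(D_{i,j}\mid\cG_i)\le\Big(\frac{j-i}{\ell}\Big)^{\gamma}w_i\quad(0<j-i\le\ell).
\end{gathered}
\end{equation}
In particular, $D_{i,i+1}\le b\,\ell^{-\gamma}w_i$. For $\lambda>0$, put
\[
D^\lambda[i,j]:=\max\big\{D_{i',j'}:\ i\le i'\le j'\le j,\ \ w_l\le\lambda\text{ for all }i\le l<j'\big\}.
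\]

\begin{lem}\label{lem:JN}
There is $c=c(b)>0$ such that $\PP(D^\lambda[i,j]>z\lambda\mid\cG_i)\le2e^{-cz}$ whenever $0\le j-i\le\ell$ and $z>0$.
\end{lem}

\begin{proof}
Measure $D$ in units of $\lambda\ell^{-\gamma}$. Where $w_i\le\lambda$, we then have $\EE(D_{i,j}\mid\cG_i)\le(j-i)^\gamma$ and $D_{i,i+1}\le b$. For $h\le\ell$, let $\Lambda(h)$ be the least number such that $\PP(D^\lambda[i,j]>\Lambda(h)\mid\cG_i)\le1/2$ whenever $j-i\le h$. Clearly $\Lambda(h)\le bh$. We claim that
\begin{equation}\label{eq:restart}
\PP\big(D^\lambda[i,j]>p(\Lambda(h)+b)\mid\cG_i\big)\le2^{-p}\qquad(j-i\le h,\ p=1,2,\dots).
\end{equation}
Let $\tau_0=i$, and let $\tau_{a+1}$ be the least $l\in(\tau_a,j]$ with $D^\lambda[\tau_a,l]>\Lambda(h)$, or $\infty$ if there is none. Then $\PP(\tau_p<\infty\mid\cG_i)\le2^{-p}$. If $\tau_p=\infty$, the times $\tau_a$ cut each interval $[i',j']$ occurring in the definition of $D^\lambda[i,j]$ into at most $p$ pieces. Each piece contributes at most $b$ from its last step and at most $\Lambda(h)$ from the rest. This proves \eqref{eq:restart}.

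Choose an absolute integer $G\ge4$ so large that $p:=\lceil\log_24G\rceil$ satisfies $2p(2/G)^\gamma\le1/2$. For $h>G$, cut $[i,j]$ into $G$ pieces of length at most $h':=\lceil h/G\rceil\le 2h/G$. Then $D^\lambda[i,j]\le\Sigma+2\Sigma'$, where $\Sigma$ is the sum of $D$ over the pieces at whose left end $w\le\lambda$, and $\Sigma'$ is the maximum of $D^\lambda$ over the pieces. Apply Markov's inequality to $\Sigma$ and \eqref{eq:restart} to $\Sigma'$, each with failure probability $1/4$. This gives
\[
\Lambda(h)\le4Gh^\gamma+2p\big(\Lambda(h')+b\big).
\]
By induction, $\Lambda(h)\ll h^\gamma$. The lemma now follows from \eqref{eq:restart} with $h=\ell$.
\end{proof}

\begin{lem}\label{lem:scan}
Suppose that $V=L\ell$ and that $\PP(\max_iw_i>\lambda)\le w/\lambda$ for all $\lambda>0$. Then, for every $\delta>0$,
\[
\PP\big(D_{(a-1)\ell,\,a\ell}\ge\delta\text{ for some }1\le a\le L\big)\ll_\delta\sqrt L\,w .
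\]
\end{lem}

\begin{proof}
Let $\sigma_i$ be the least $j<V$ with $w_j>2^{-i}$, or $V$ if there is none. Thus $\PP(\sigma_i<V)\le2^iw$. Let $i_0\ge0$ be least with $4^{i_0}\ge L$. Outside an event of probability at most $2\sqrt L\,w$ we have $\sigma_{i_0}=V$. The intervals $[\sigma_{i+1},\sigma_i]$ with $i\ge i_0$ then exhaust $[0,V]$, apart from an initial interval on which $D$ vanishes.

If $D_{(a-1)\ell,a\ell}\ge\delta$, then for some $i\ge i_0$ the intersection of $[(a-1)\ell,a\ell]$ with $[\sigma_{i+1},\sigma_i]$ has $D>\frac14\delta\,2^{-(i-i_0)/2}$. This requires $\sigma_{i+1}<V$. Apply Lemma \ref{lem:JN} with $\lambda=2^{-i}$ at the stopping time $\max\{\sigma_{i+1},(a-1)\ell\}$. Summing over $a$ and $i$, we bound the remaining probability by
\[
\sum_{i\ge i_0}2^{i+1}w\cdot 2L\exp\big(-\tfrac14c\,\delta\,2^{(i+i_0)/2}\big).
\]
Since $L\le4^i$, this is $O_\delta(w)$.
\end{proof}

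\section{Proof of Theorem \ref{thm:cover}}

The proof is by induction on $N$. To each point we attach a sequence of zeros and ones, which must pass from $1$ to $0$ on $E\times F$. If the covering is too efficient, the sequence changes value only a bounded number of times on average. The changes can then be located by a search, and this makes the induction hypothesis much more effective than a union bound would.

We use large integers $L$, $g$ and $k_0$, chosen in this order in terms of $m$ and $n$. Put $H:=L^{10}$ and $K:=H^g$. Choose $\theta\in[1/2,1)$ with $K^{1-\theta}\le2$, and let $M:=Kk_0$. No implied constant below depends on these parameters.

For $N\le M$, inequality \eqref{eq:cover} follows by adding volumes. Let $N>M$, and suppose that \eqref{eq:cover} holds for all smaller values but fails for $N$. Put $k:=\lceil N/K\rceil\ge k_0$ and replace $N$ by $Kk\le2N$, adding empty sets $Z_t$. Now \eqref{eq:cover} is available for all lengths up to $N/H$, and
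\[
|E\times F|>\tfrac12M(N^\theta\#S+N^\gamma\#Z).
\]

For $0\le s\le t\le N$, an \emph{$(s,t)$-cell} is the product of a time $t$-cube and a space $s$-cube. A \emph{$t$-box} is a $(t,t)$-cell; it has the same sides as $R_t$.

\subsection*{Step 1: making $E$ and $F$ large}
A translate of $R_1\cup\dots\cup R_N$ meets $O(1)$ of the $(0,N)$-cells. Hence we may restrict to one such cell $\Omega=I_0\times J_0$, discard the centres that are irrelevant to it, and assume that
\[
M(N^\theta\#S+N^\gamma\#Z)\ll\alpha\beta\,b^N ,
\]
where $\alpha,\beta>0$ are the densities of $E$ in $I_0$ and of $F$ in $J_0$.

We now take random translates, as in \cite{St}. If $a$ is uniform in $I_0-I_0$, each point of $I_0$ lies in $E+a$ with probability $2^{-m}\alpha$. So $O(1/\alpha)$ translates of $E$ cover half of $I_0$. Likewise, $O(1/\beta)$ translates of $F$ cover half of $J_0$. The product of the two unions is covered by $O(1/\alpha\beta)$ translates of the given covering. We may therefore assume that $E\subset I_0$ and $F\subset J_0$ have density at least $1/2$, and that
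\begin{equation}\label{eq:budget}
M(N^\theta\#S+N^\gamma\#Z)\ll b^N=|\Omega| .
\end{equation}
Let $\PP$ be normalised Lebesgue measure on $\Omega$, and let $\cF_{s,t}$ be generated by the $(s,t)$-cells in $\Omega$. This $\sigma$-algebra increases as the interval $[s,t]$ shrinks.

\subsection*{Step 2: the sequence}
Call a $t$-box \emph{blocked} if it meets $(S\cup Z_t)+R_t$. Let $r_0$ be the indicator of the union of the $0$-boxes that meet $E\times J_0$. For $t\ge1$, let $r_t$ be the indicator of the union of the unblocked $t$-boxes that meet $\{r_{t-1}=1\}$. Write
\[
\Delta(s,t):=\{r_s=1,\ r_t=0\}.
\]
If $r_N=1$ at a point of $I_0\times F$, there is a chain of unblocked boxes, each meeting the next, from a $0$-box meeting $E\times J_0$ to that point. The time cubes increase along the chain and the space cubes decrease. So all of its boxes contain a common point of $E\times F$, which is impossible. Hence
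\begin{equation}\label{eq:quarter}
\PP(\Delta(0,N))\ge1/4 .
\end{equation}

On an $(s,t)$-cell $Q$, the functions $r_j$ with $j\le s$ depend only on $u$, and those with $j\ge t$ depend only on $v$. These two families are therefore independent given $Q$. Moreover, $\Delta(s,t)\cap Q$ is a product set. Each of its points lies in a blocked $j$-box with $s<j\le t$, and hence in $z+3R_j$ for some $z\in(S\cup Z_j)\cap3Q$.

Let $k\le\ell\le N/H$. For a set $W$ of indices, define the measure
\[
\nu_W(\,\cdot\,):=M\Big(\ell^\theta\,\#(S\cap\,\cdot\,)+\ell^\gamma\sum_{t\in W}\#(Z_t\cap\,\cdot\,)\Big)
\]
and let $\|\nu_W\|$ be its total mass. The map $(u,v)\mapsto\frac13(2^{-ns}u,2^{ms}v)$ takes $3R_j$ to $R_{j-s}$. As $\theta\ge\gamma$, the induction hypothesis gives
\begin{equation}\label{eq:local}
\PP(\Delta(s,t)\mid Q)\ll\Big(\frac{t-s}\ell\Big)^\gamma\,\frac{\nu_W(3Q)}{|Q|}\qquad\text{if }0<t-s\le\ell\text{ and }(s,t]\subset W .
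\end{equation}
In particular, $\PP(\Delta(s,t))\ll b^{-N}\|\nu_W\|$. Next, $(\ell/N)^\theta\le2\ell/N$ and $(\ell/N)^\gamma\le1/L$. By \eqref{eq:budget}, any family $\mathcal W$ of index sets that overlap at most twice satisfies
\begin{equation}\label{eq:mass}
\sum_{W\in\mathcal W}b^{-N}\|\nu_W\|\ll\frac{\ell}{N}\,\#\mathcal W+\frac1L .
\end{equation}

\subsection*{Step 3: choosing a scale}
Let $\phi(\ell)$ be the expected number of changes of value in $r_0,r_\ell,r_{2\ell},\dots,r_N$. Changes from $0$ to $1$ outnumber changes from $1$ to $0$ by at most one. So \eqref{eq:local} and \eqref{eq:mass} give $\phi(k)\ll1$. The numbers $\phi(k),\phi(Hk),\dots,\phi(H^gk)$ are non-increasing. Hence there is $\ell=H^ik\le N/H$ with
\[
\phi(\ell)-\phi(H\ell)\ll1/g .
\]
Fix this $\ell$. Divide $(0,N]$ into \emph{blocks} of length $\ell$, and into \emph{groups} of $H$ consecutive blocks. For a given group, consider the values of $r$ at the $H+1$ endpoints of its blocks. Let $\Gamma$ be the event that they change at least once, and $\Gamma'$ the event that they change at least twice. Then
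\begin{equation}\label{eq:sharp}
\sum_{\text{groups}}\PP(\Gamma)\ll1,\qquad\sum_{\text{groups}}\PP(\Gamma')\ll1/g .
\end{equation}

\subsection*{Step 4: locating the change}
When working in a group, we count indices in units of $\ell$ from its left end. The endpoints of its blocks are thus $0,1,\dots,H$.

Run the following search at each point of $\Omega$. Start from $(s,t)=(0,H)$. While $t-s>L$, let $Q$ be the $(s,t)$-cell containing the point and put
\[
a:=\PP(r_s=0\mid Q),\qquad c:=\PP(r_t=1\mid Q).
\]
If $a\le c$, \emph{advance} by replacing $s$ with $s+1$. Otherwise \emph{retreat} by replacing $t$ with $t-1$. Each move subdivides $Q$, so the cells at which the search stops form a partition of $\Omega$. Call such a cell \emph{interior} if $0<s$ and $t<H$.

By independence, $\PP(\Gamma\mid Q)\ge ac+(1-a)(1-c)$. Considering separately the cases $\max\{a,c\}\ge1/2$ and $\max\{a,c\}<1/2$, we find that $\min\{a,c\}\le4\PP(\Gamma\mid Q)$. Sum this over the disjoint cells at which the first advance is made. It follows that the probability that an advance occurs while $r_0=r_1=\dots=r_H=0$ is at most $4\PP(\Gamma)$. The same bound holds for a retreat while all these values are $1$. An interior cell needs both kinds of move, so the interior cells have total probability at most $9\PP(\Gamma)$. By \eqref{eq:sharp},
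\begin{equation}\label{eq:interior}
\sum_{\text{groups}}\ \sum_{Q\text{ interior}}\PP(Q)\le C_1,\qquad C_1=C_1(m,n).
\end{equation}

Say that an advance from $(s,t)$ is \emph{wrong} if $r_0=1$ and $r_s=0$. Say that a retreat is wrong if $r_t=1$ and $r_H=0$. Put $\epsilon:=g^{-1/2}\le1/2$, and suppose that the search advances at $Q$. If $c\ge\epsilon$, then independence gives
\[
\epsilon\,\PP(r_0=1,r_s=0\mid Q)\le\PP(r_0=1,r_s=0,r_t=1\mid Q)\le\PP(\Gamma'\mid Q).
\]
If $c<\epsilon$, then $a<\epsilon$ and $\PP(\Gamma\mid Q)\ge1/4$. In both cases, the move is wrong with conditional probability at most $\epsilon^{-1}\PP(\Gamma'\mid Q)+4\epsilon\,\PP(\Gamma\mid Q)$. The same holds for retreats. There are at most $H^2$ pairs $(s,t)$. By \eqref{eq:sharp}, the probability of a wrong move, summed over the groups, is $O(H^2g^{-1/2})$.

By \eqref{eq:quarter}, the events $\Delta(0,H)$ of the various groups have total probability at least $1/4$. Suppose that $\Delta(0,H)$ occurs, that no move is wrong and that the search stops at $(s,t)$. Then $r_{s-1}=1$ if $s>0$, and $r_{t+1}=0$ if $t<H$. If the final cell is not interior, $r$ therefore passes from $1$ to $0$ across one of the first or last $L+1$ blocks of the group. By \eqref{eq:local} and \eqref{eq:mass}, this has total probability $O(L/H+1/L)$. Thus, for large $L$ and $g$,
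\[
\sum_{\text{groups}}\ \sum_{Q\text{ interior}}\PP\big(Q\cap\Delta(s-1,t+1)\big)\ge1/5 .
\]
Put $\delta:=1/(30C_1)$. By \eqref{eq:interior}, the interior cells with $\PP(\Delta(s-1,t+1)\mid Q)\ge3\delta$ have total probability at least $1/10$. On each of them, one of the events
\[
\Delta(s-1,s+1),\qquad\Delta(s+1,t-1),\qquad\Delta(t-1,t+1)
\]
has conditional probability at least $\delta$. Call the cell \emph{left}, \emph{middle} or \emph{right} accordingly. We show that the cells of each kind have total probability $O(L^{-1/2})$, summed over all groups. For large $L$ this is the required contradiction.

\subsection*{Step 5: middle cells}
Let $Q$ be a middle cell and let $s+2\le j\le t-1$. Every side of a $(j-1,j)$-cell $Q'\subset Q$ is at most $2^{-\ell}$ times the corresponding side of $Q$. Hence all such $Q'$ with $3Q'\not\subset Q$ lie in a boundary layer of $Q$ of relative measure $O(2^{-\ell})$. This is at most $\delta/2$ if $k_0$ is large. Applying \eqref{eq:local} to the other $Q'$ gives
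\[
\tfrac12\delta\,|Q|\ll M\Big(L\,\ell^\theta\,\#(S\cap Q)+\ell^\gamma\sum\#(Z_i\cap Q)\Big),
\]
where the sum is over the sets $Z_i$ belonging to the group. The cells $Q$ of one group are disjoint, and there are $N/(H\ell)$ groups. As in \eqref{eq:mass}, the middle cells have total probability $O(L/H+1/L)$.

\subsection*{Step 6: left and right cells}
In a given group, fix a multiple $t^*$ of $L$ with $0<t^*<H$. Consider the left cells with $s<t^*\le t$. Every left cell is of this form for one $t^*$, because $t-s=L$. Let $W$ be the union of the blocks of the group between $t^*-L-1$ and $t^*$. It contains the two blocks between $s-1$ and $s+1$.

Return to the original units. For $i\le j$ in the closure of $W$, put
\[
\cG_i:=\cF_{i,t^*},\qquad D_{i,j}:=\PP\big(\Delta(i,j)\mid\cF_{t^*,t^*}\big),\qquad w_i:=C\,\frac{\nu_W(3Q_i)}{|Q_i|},
\]
where $Q_i$ is the $(i,t^*)$-cell containing the point. The event $\Delta(i,j)$ depends on $v$ only through its space $j$-cube, so $D_{i,j}$ is $\cG_j$-measurable. Subadditivity is clear. Summing \eqref{eq:local} over the $(i,j)$-cells in $Q_i$ gives the rest of \eqref{eq:sub}, for a suitable $C=C(m,n)$. For each time $t^*$-cube $I$, apply the Hardy--Littlewood maximal inequality to the measure $\nu_W(3I\times\,\cdot\,)$ on $\R^n$. Summing over $I$ gives
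\[
\PP\big(\max_iw_i>\lambda\big)\ll b^{-N}\|\nu_W\|/\lambda .
\]

Each of our left cells $Q$ belongs to $\cF_{t^*,t^*}$, and $D\le1$. So, on a proportion at least $\delta/2$ of $Q$, the value of $D$ across the two blocks in question is at least $\delta/2$. There, one of these blocks has $D\ge\delta/4$. The cells are disjoint, so by Lemma \ref{lem:scan} their total probability is $O(\sqrt L\,b^{-N}\|\nu_W\|)$. There are at most $N/(L\ell)$ sets $W$ altogether, and they overlap at most twice. By \eqref{eq:mass}, the left cells have total probability $O(L^{-1/2})$.

For right cells, exchange the roles of $u$ and $v$. That is, take a multiple $s^*$ of $L$ with $s\le s^*<t$, condition on $\cF_{s^*,s^*}$, and use the filtration $\cF_{s^*,j}$ with $j$ decreasing to $s^*$. The same argument gives the same bound. This completes the proof. \qed

\section{Preliminaries for Theorem \ref{thm:main}}

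Take $\theta$ from Theorem \ref{thm:cover} and put $\kappa:=(1+\theta)/2$. Let $e_i:=\lceil\kappa i/(mn)\rceil$, so that $b^{-e_i}\asymp2^{-\kappa i}$ and $e_{i+1}-e_i\in\{0,1\}$. Fix $y\in X$, and represent its orbit by the set
\[
S:=\big\{(\q,v)\in\Z^m\times\R^n:\ v\equiv f(T^\q y)\bmod\Z^n\big\}.
\]

Fix integers $1\le i_0\le i_1$ and a time $2^{i_1+1}$-cube $I_0$. Let $\PP$ now be normalised Lebesgue measure on $\Omega:=I_0\times[0,1)^n$. The only property of $S$ that we use in this section is
\begin{equation}\label{eq:count}
\#(S\cap3\Omega)\ll|\Omega| .
\end{equation}
For $i_0\le i\le i_1$ and $2^i\le t\le2^{i+1}$, the \emph{layer} $(i,t)$ is the partition of $\Omega$ into products of a time $t$-cube and a space $(t+e_i)$-cube. We call its members \emph{boxes}, and we order the layers lexicographically. A box $B$ of a layer with $t>2^i$ is \emph{blocked} if $3B$ meets $S$. By \eqref{eq:count}, the blocked boxes of one layer have total probability $O(2^{-\kappa i})$. A point of $\Omega$ is \emph{free} if it lies in no blocked box.

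\begin{lem}\label{lem:flow}
Let $0<\epsilon<1/4$ and let $i_0$ be large in terms of $\epsilon$, $m$ and $n$. There is a probability measure $\varpi$ on the set of free points such that
\begin{itemize}
\item[(i)] $\varpi(B)\le(1-\epsilon)^{-1}\PP(B)$ for every box $B$ of the first layer;
\item[(ii)] $\varpi(B)\ll2^{\gamma i}\,\PP(B)$ for every box $B$ of every layer $(i,t)$.
\end{itemize}
\end{lem}

\begin{proof}
Form a directed network by joining each box to the boxes of the next layer that it meets. The boxes of any path have a common point. Give capacity $\PP(B)$ to the boxes of the first layer, and infinite capacity to those of the other layers $(i,2^i)$. In layers with $t>2^i$, give capacity zero to the blocked boxes and capacity $C2^{\gamma i}\PP(B)$ to the others, where $C=C(m,n)$ is large.

Consider a set of boxes of finite total capacity which meets every path from the first layer to the last. We may assume that this cut contains all the blocked boxes. Let $U_{i,t}$ be the union of the boxes of layer $(i,t)$ that can be reached from the first layer by paths avoiding the cut. The last of these sets is empty, and $U_{i+1,2^{i+1}}=U_{i,2^{i+1}}$.

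Let $Q\subset\Omega$ be the product of a time $2^{i+1}$-cube and a space $(2^i+e_i)$-cube. Then $Q\cap U_{i,2^i}\setminus U_{i,2^{i+1}}$ is a product set, and it is covered by boxes of the cut from the layers $(i,t)$ with $t>2^i$. A blocked box in $Q$ lies in a rectangle with four times its sides, centred at a point of $S\cap3Q$. After a diagonal change of variables, we may apply Theorem \ref{thm:cover} with $N=2^i$, taking for the $Z_t$ the centres of the unblocked boxes of the cut. Sum over $Q$ and use \eqref{eq:count}. If $C$ is large enough, we obtain
\[
\PP(U_{i,2^i})-\PP(U_{i,2^{i+1}})\le O\big(2^{(\theta-\kappa)i}\big)+c_i ,
\]
where $c_i$ is the capacity of the part of the cut in the layers $(i,t)$ with $t>2^i$. The part in the first layer has capacity $1-\PP(U_{i_0,2^{i_0}})$. Summing over $i$ shows that the cut has capacity at least $1-O(2^{(\theta-\kappa)i_0})\ge1-\epsilon$.

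By the max-flow min-cut theorem, there is a flow of value at least $1-\epsilon$. Decompose it into paths, spread the mass of each path uniformly over the intersection of its boxes, and normalise. The capacities give (i), and also (ii) for $t>2^i$. A box of a layer $(i,2^i)$ with $i>i_0$ lies in a box of the preceding layer of at most $b$ times its volume, so (ii) holds for it too.
\end{proof}

For $c>0$, consider the compact set
\[
K_{i_1}(y):=\big\{x\in\T^n:\ |\q|^m(\log2|\q|)^\kappa\norm{f(T^\q y)-x}^n\ge c\ \text{ for }0<|\q|\le2^{n2^{i_1+1}}\big\}.
\]

\begin{lem}\label{lem:free}
If $c$ is small in terms of $i_0$, $m$ and $n$, the following holds. If $(u,v)$ is free, then $v\in K_{i_1}(T^{\q_0}y)$ for every $\q_0\in\Z^m$ in the same time $2^{i_0}$-cube as $u$.
\end{lem}

\begin{proof}
Given $\q$, let $t>2^{i_0}$ be least with $|\q|\le2^{nt}$, and let $2^i<t\le2^{i+1}$. The box $I\times J$ of layer $(i,t)$ containing $(u,v)$ is not blocked, and $\q_0+\q\in3I$. Hence $\norm{f(T^{\q_0+\q}y)-v}^n\ge b^{-t-e_i}$. Finally, $b^t\ll_{i_0}|\q|^m$ and $b^{e_i}\ll t^\kappa\ll_{i_0}(\log2|\q|)^\kappa$.
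\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Lemma \ref{lem:flow} provides a target for most starting times. To obtain a set of targets of large dimension, we repeatedly exchange the continuations of two paths of the flow.

Fix $\epsilon\in(0,1/4)$. Cut each interval $(2^i,2^{i+1}]$ into \emph{blocks} of length $\ell_i:=2^{\lfloor i/10\rfloor}$. The layers of a block $(s,t]$ are the $(i,j)$ with $s<j\le t$. Its \emph{cells} are the products of a time $t$-cube and a space $(s+e_i)$-cube.

Choose $\omega_0=(u_0,v_0)$ according to $\varpi$, and treat the blocks in increasing order. Suppose that the current point is $\omega=(u,v)$, and that $Q$ is the cell of the current block containing it. Draw $\omega'=(u',v')$ from $\varpi(\,\cdot\mid Q)$. The block \emph{succeeds} if $\varpi(Q)\ge2^{-i}\PP(Q)$ and neither $(u,v')$ nor $(u',v)$ lies in a blocked box of its layers. In that case, replace $\omega$ by $\omega'$. Otherwise keep $\omega$. The pair $(\omega,\omega')$ is exchangeable and the condition for success is symmetric. So, by induction, the current point always has law $\varpi$. At the end, choose $x$ uniformly in the space $(2^{i_1+1}+e_{i_1})$-cube containing the final $v$.

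\emph{The point $(u_0,x)$ is free.} When the block $(s,t]$ is reached, $u$ lies in the same time $s$-cube as $u_0$. Once this block has been treated, the space $(t+e_i)$-cube of the current point never changes. So in the layers of this block, $(u_0,x)$ lies in the same boxes as $(u,v')$ in the case of success, and as $(u,v)$ otherwise. None of these boxes is blocked.

\emph{Few blocks fail.} For a cell $Q$ of the block $(s,t]$, put $\rho:=\varpi(Q)/\PP(Q)$, and let $\beta$ be the proportion of $Q$ covered by blocked boxes of the layers of the block. Given $Q$, the time $s$-cube of $u$ and the space $(t+e_i)$-cube of $v'$ are independent. By Lemma \ref{lem:flow}(ii), each takes any one of its $b^{\ell_i}$ possible values with probability
\begin{equation}\label{eq:spread}
O\big(2^{\gamma i}\rho^{-1}b^{-\ell_i}\big).
\end{equation}
The same holds for $u'$ and $v$. Given $Q$, the probability that $(u,v')$ or $(u',v)$ lies in one of the blocked boxes is therefore
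\[
\ll\min\{1,\ 2^{2\gamma i}\rho^{-2}\beta\}\le2^{\gamma i}\rho^{-1}\sqrt\beta .
\]
Multiply by $\varpi(Q)=\rho\,\PP(Q)$, sum over $Q$ and apply the Cauchy--Schwarz inequality. Since $\kappa>1/2$, the block fails with probability
\[
\ll2^{-i}+2^{\gamma i}\big(\ell_i2^{-\kappa i}\big)^{1/2}\ll2^{-i/10}.
\]
Let $\mathcal E$ be the event that, for every $i$, at most a proportion $\epsilon$ of the blocks in $(2^i,2^{i+1}]$ fail. By Markov's inequality, $\operatorname{Prob}(\mathcal E)\ge1-\epsilon$ if $i_0$ is large in terms of $\epsilon$. Fix such an $i_0$, large enough also for Lemma \ref{lem:flow}, and fix $c$ as in Lemma \ref{lem:free}.

\emph{The point $x$ is well spread.} Let $t\in(2^i,2^{i+1}]$ be the end of a block and let $J$ be a space $(t+e_i)$-cube. On $\mathcal E$, the successful blocks up to $t$ have total length at least $(1-2\epsilon)t-2^{i_0}$. If $x\in J$, then each of them has $v'$ in a prescribed cube. By \eqref{eq:spread}, a block in $(2^{j},2^{j+1}]$ succeeds in this way with probability $O(4^{j}b^{-\ell_{j}})$, whatever the past. There are $O(t^{9/10})$ blocks up to $t$. Summing over the possible sets of successful blocks gives
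\[
\operatorname{Prob}(\mathcal E,\ x\in J\mid\omega_0)\le b^{-(1-2\epsilon)t+2^{i_0}}\exp\big(O(t^{9/10}\log t)\big).
\]
Consecutive values of $t+e_i$ differ by $O(t^{1/10})$, we have $e_i\ll\log t$, and $x$ is uniform in its final cube. Hence, for every space cube $J\subset[0,1)^n$,
\begin{equation}\label{eq:frostman}
\operatorname{Prob}(\mathcal E,\ x\in J\mid\omega_0)\le C_2\,|J|^{1-3\epsilon},
\end{equation}
where $C_2$ does not depend on $i_1$ or $y$.

Let $\mathcal H$ denote Hausdorff content of dimension $(1-3\epsilon)n$. Suppose that $\operatorname{Prob}(\mathcal E\mid\omega_0)\ge1/2$. By \eqref{eq:frostman}, Lemma \ref{lem:free} and the mass distribution principle,
\begin{equation}\label{eq:content}
\mathcal H\big(K_{i_1}(T^{\q_0}y)\big)\ge c_2
\end{equation}
for all $\q_0\in\Z^m$ in the time $2^{i_0}$-cube of $u_0$, where $c_2>0$ does not depend on $i_1$ or $y$. The points $\omega_0$ in question have $\varpi$-measure at least $1-2\epsilon$. By Lemma \ref{lem:flow}(i), inequality \eqref{eq:content} holds for a proportion at least $1-3\epsilon$ of the $\q_0\in I_0\cap\Z^m$.

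This is true for every $y\in X$. We now integrate over $y$ and use, for the only time, the invariance of $\mu$. This gives
\[
\mu\big\{y:\ \mathcal H(K_{i_1}(y))\ge c_2\big\}\ge1-3\epsilon .
\]
Content may be computed with open covers. It follows that these sets are measurable, and that content is continuous along decreasing sequences of compact sets. The sets $K_{i_1}(y)$ decrease with $i_1$, and their intersection lies in $\Bad^\kappa_{T,f}(y)$. Hence $\dim\Bad^\kappa_{T,f}(y)\ge(1-3\epsilon)n$ on a set of measure at least $1-3\epsilon$. Letting $\epsilon\to0$ proves the theorem. \qed

\section{Preliminaries for Theorem \ref{thm:example}}\label{sec:prelim-example}

The construction rests on the fact that two non-negative walks, one starting at zero and the other ending there, must meet. Let $\mathcal A:=(\Z/b\Z)^N$.

\begin{lem}\label{lem:code}
For even $N$ there is a set $\mathcal C\subset\mathcal A\times\mathcal A$ with $\#\mathcal C\le2b^N/\sqrt N$ and the following property. For every $(\xi,\eta)\in\mathcal A\times\mathcal A$ there are $(\xi',\eta')\in\mathcal C$ and $0\le t\le N$ such that
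\[
\xi'_j=\xi_j\quad(j\le t)\qquad\text{and}\qquad\eta'_j=\eta_j\quad(j>t).
\]
Every translate of $\mathcal C$ has the same property.
\end{lem}

\begin{proof}
Let $\mathcal C$ consist of the pairs $(z,z)$ and $(z,z+(1,\dots,1))$ with $\sum_j(-1)^{z_j}=0$. There are $2b^N2^{-N}\binom N{N/2}\le2b^N/\sqrt N$ of them. Given $(\xi,\eta)$, put
\[
X_t:=\sum_{j\le t}(-1)^{\xi_j},\qquad Y_t:=\sum_{j>t}(-1)^{\eta_j}.
\]
The integer $|X_t|-|Y_t|$ is even and changes by at most $2$ at each step. It is non-positive at $t=0$ and non-negative at $t=N$, so it vanishes for some $t$. If $X_t=-Y_t$, take $z=(\xi_1,\dots,\xi_t,\eta_{t+1},\dots,\eta_N)$ and the first kind of pair. If $X_t=Y_t$, take $z=(\xi_1,\dots,\xi_t,\eta_{t+1}-1,\dots,\eta_N-1)$ and the second kind. The last assertion is clear.
\end{proof}

In the language of coding theory, $\mathcal C$ is a covering code in a Niederreiter--Rosenbloom--Tsfasman space with two chains; see \cite{CM} for earlier constructions of such codes.

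Geometrically, we read $\xi$ as the address of a space $N$-cube in a space $0$-cube, with $\xi_1$ the coarsest digit. We read $\eta$ as the address of a time $0$-cube in a time $N$-cube, with $\eta_N$ the coarsest digit. The lemma then provides at most $2b^N/\sqrt N$ points in a cell of volume $b^N$, such that every point of the cell shares a $t$-box with one of them for some $t$. This shows that Theorem \ref{thm:cover} fails for $\theta<1/2$. Repeating the pattern periodically gives a covering of $\R^{m+n}$ by translates of $|u|^m|v|^n\le1$ whose centres have density at most $2/\sqrt N$.

We also use a standard consequence of Moser's theorem on volume forms \cite{Mos}.

\begin{lemm}
Let $C\subset\R^d$ be an open cube, where $d\ge2$. Let $B_1,\dots,B_l\subset C$ be disjoint smoothly embedded closed balls, and let $U_1,\dots,U_l\subset C$ be disjoint open rectangles with $|B_i|<|U_i|$. Then there is a compactly supported volume preserving diffeomorphism of $C$ which maps each $B_i$ into $U_i$.
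\end{lemm}

Indeed, Moser's theorem embeds slightly larger balls into the $U_i$, preserving volume and orientation. By the disc theorem \cite{Pa}, these embeddings extend to a compactly supported diffeomorphism of $C$. A second application of Moser's theorem corrects the Jacobian on the connected set $C\setminus\bigcup B_i$.

\section{Proof of Theorem \ref{thm:example}}

We use approximation by conjugation, due to Anosov \& Katok \cite{AK}, in the Baire category form of Fathi \& Herman \cite{FH}. Consider the actions
\[
y\mapsto\Phi(\Phi^{-1}y+A\q),
\]
where $A$ is a real $d\times m$ matrix and $\Phi$ is a volume preserving diffeomorphism of $\T^d$. Let $\mathcal O$ be their closure under uniform convergence of the generators and their inverses. It is completely metrisable.

An action in $\mathcal O$ is uniquely ergodic if and only if, for each member of a countable dense set of continuous functions and each $j$, some average over a cube of $\Z^m$ is uniformly within less than $1/j$ of the integral. The uniquely ergodic actions therefore form a $G_\delta$ set. It is dense, since it contains the actions above for which $A\Z^m$ is dense in $\T^d$.

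For $0<\kappa<1/2$ and an integer $k\ge2$, let $\mathcal U(\kappa,k)$ be the set of $T\in\mathcal O$ such that, for all $y$ and $x$, there is $\q$ with
\[
|\q|\ge k\qquad\text{and}\qquad|\q|^m(\log|\q|)^\kappa\norm{\pi(T^\q y)-x}^n<1 .
\]
This set is open, by compactness. It suffices to show that it is dense. The theorem then follows on intersecting over all $k$ and all rational $\kappa<1/2$.

Fix $\Phi$, and fix $A$ with $A\Z^m$ dense. Partition $\T^d$ into dyadic cubes of small side $\epsilon$, which we call \emph{tiles}. We shall find $A'$ arbitrarily close to $A$, and a volume preserving diffeomorphism $h$ preserving each tile, such that the action $T$ given by $A'$ and $h\circ\Phi$ lies in $\mathcal U(\kappa,k)$. This will prove density.

There is an integer $R$ with the following property. For all $A'$ near $A$, all $z\in\T^d$ and every tile, each cube of $R^m$ points in $\Z^m$ contains a $\q$ such that $\Phi(z+A'\q)$ is within $\epsilon/4$ of the centre of the tile. Fix $\kappa'\in(\kappa,1/2)$. Let $N$ be a large even integer and put
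\[
e:=\lceil\kappa'\log_bN\rceil,\qquad\delta:=b^e/\sqrt N .
\]
Note that $\delta\to0$ as $N\to\infty$.

\subsection*{A periodic action}
Take distinct primes $p_1,\dots,p_m>2^{4nN}$. Let $A'$ be a matrix near $A$ whose $j$th column has order $p_j$ in $\T^d$. Then $\q\mapsto A'\q$ has kernel $\Lambda:=\prod_jp_j\Z$, and its image has $P:=p_1\cdots p_m$ elements. By taking the primes large and $A'$ close to $A$, we make this image as dense as we please. Its preimage in $\R^d$ is then a lattice of covolume $1/P$ with a basis of arbitrarily short vectors.

Cover $[0,1]^d$ by $O(1)$ closed Euclidean balls of radius $1/4$ centred in it. Let $B_1,\dots,B_r$ be their images under the matrix of this basis, and put $B_a(\q):=\Phi(B_a+A'\q)$. These sets cover $\T^d$. Each has volume at most $1/P$ and, we may assume, diameter less than $\epsilon/4$. Moreover, $B_a(\q)$ can meet $B_{a'}(\q')$ only if $\q-\q'$ lies in one of $O(1)$ fixed classes modulo $\Lambda$.

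\subsection*{The pattern}
Let $\Xi$ be the union of the time $4N$-cubes that meet $\prod_j[0,p_j)$. Then $\Xi\subset\prod_j[0,2p_j)$. Let $I\subset\Xi$ be a time $3N$-cube and let $J\subset[0,1)^n$ be a space $(2N+e)$-cube. Write $\lambda(I)\in\mathcal A$ for the address of $I$ in its time $4N$-cube, and $\lambda(J)\in\mathcal A$ for the address of $J$ in its space $(N+e)$-cube.

For each such $I$ and $J$ and each $(\xi,\eta)\in\mathcal C$, \emph{select} the pair $(I',J')$, where $I'\subset I$ is the time $2N$-cube with address $\eta+\lambda(J)$, and $J'\subset J$ is the space $(3N+e)$-cube with address $\xi+\lambda(I)$. Both $\lambda(I)$ and $\lambda(J)$ take all values equally often. So Lemma \ref{lem:code} gives the following.
\begin{itemize}
\item[(a)] Each $I'$ occurs in at most $2\delta|I'|$ selected pairs.
\item[(b)] Each $J'$ occurs in at most $2\delta|\Xi||J'|$ selected pairs.
\item[(c)] For every $(u,x)\in\Xi\times[0,1)^n$ there are a selected pair $(I',J')$ and $t\in[2N,3N]$ such that $u$ and $I'$ lie in one time $t$-cube, while $x$ and $J'$ lie in one space $(t+e)$-cube.
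\end{itemize}

\subsection*{Realising the pattern}
For each $J'$, fix a tile $C(J')$ whose projection contains $J'$. For each selected pair $(I',J')$ and each $a\le r$, we choose $(2k)^m$ points $\q\in I'\cap\Z^m$. We require that each $B_a(\q)$ lies in the interior of $C(J')$, and that all the chosen sets $B_a(\q)$ are pairwise disjoint.

This can be done greedily. At each stage, at least $(2R)^{-m}|I'|$ points satisfy the first requirement. A point is excluded by the second only if it differs from an earlier choice by an element of one of $O(1)$ classes modulo $\Lambda$. The earlier choices that can do this lie in $O(1)$ time $2N$-cubes. By (a), only $O_k(\delta|I'|)$ points are excluded, which leaves a choice when $N$ is large.

By (b), the chosen sets attached to a given $J'$ have total volume $O_k(\delta|J'|)$. For large $N$, this is less than the volume $\epsilon^{d-n}|J'|$ of $C(J')\cap\pi^{-1}J'$. Apply Lemma M in each tile. We obtain a volume preserving diffeomorphism $h$ which preserves the tiles and maps each chosen set into the corresponding $\pi^{-1}J'$.

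Now let $y\in\T^d$ and $x\in[0,1)^n$. There are $a$ and $\q_0\in\Z^m\cap\prod_j[0,p_j)$ with $y\in h(B_a(\q_0))$. Take the pair $(I',J')$ given by (c) for $(\q_0,x)$. One of the $(2k)^m$ points $\q$ chosen for this pair and this $a$ satisfies $|\q-\q_0|\ge k$. For this point,
\[
T^{\q-\q_0}y\in h(B_a(\q))\subset\pi^{-1}J' .
\]
By (c), we have $\log|\q-\q_0|\le3nN$ and
\[
|\q-\q_0|^m\norm{\pi(T^{\q-\q_0}y)-x}^n\le b^{-e}\le N^{-\kappa'} .
\]
Since $(3nN)^\kappa N^{-\kappa'}<1$ for large $N$, the action $T$ lies in $\mathcal U(\kappa,k)$. This proves Theorem \ref{thm:example}. \qed

\end{document}
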